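\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newcommand{\C}{\mathbf{C}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\w}{\wedge}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\fl}{flux}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{exam}[prop]{Example}

\title[Polynomial mappings with equal dynamical degrees]
{Maximal entropy for polynomial mappings of $\C^2$ with equal dynamical degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

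\begin{document}

\begin{abstract}
We study proper polynomial mappings of $\C^2$, other than skew products, whose two dynamical degrees equal $\la>1$. Outside an explicit neutral class, we prove that they admit an invariant measure of entropy $\log\la$. For maps that are linear at infinity, an algebraic multiplier decides whether this measure is repelling or of saddle type, and it is unique among measures with a logarithmic moment. At a general transition between the two types, no such measure exists.
\end{abstract}

\maketitle

\section*{Introduction}

The ergodic theory of a polynomial mapping $F:\C^2\to\C^2$ is organized by its asymptotic degree $\la_1=\lim(\deg F^n)^{1/n}$ and its topological degree $\la_2$. Every invariant probability measure has entropy at most $\log\max\{\la_1,\la_2\}$, see~\cite{DS3,G3}. When $\la_2>\la_1$ this bound is attained by a repelling measure~\cite{G2}. When $\la_2<\la_1$ it is attained by a saddle measure~\cite{BLS,DDG}; for noninvertible maps the construction rests on the dynamical compactifications of Favre and Jonsson~\cite{FJ2}. For recent uniqueness results, see~\cite{LZ}.

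The case $\la_1=\la_2$ has remained open. Favre and Jonsson list examples in~\cite[\S7.2]{FJ2} and point out that not even a conjectural picture is available. The products $(x+1,y^2)$ and $(x,y^2)$ show that there may be no measure of entropy $\log\la_1$, or infinitely many. Beyond skew products, earlier results concern special families: quadratic maps~\cite{G1}, maps that are polynomial-like~\cite{DS1,DS2}, and the open sets of rational maps with two uniformly hyperbolic maximal measures found by Diller, Liu and Roeder~\cite{DLR}.

Here we develop a general theory for proper maps. Call $F$ \emph{resonant} if it is proper, $\la_1=\la_2=:\la>1$, and no polynomial automorphism conjugates $F$ to a skew product. For such a map, $G=\lim\la^{-n}\log^+\|F^n\|$ turns out to be continuous. Set $T=dd^cG$ and $K=\{G=0\}$. The set $K$ is unbounded and carries all invariant probability measures. In Section~\ref{s:geom} we construct a polynomial $P$, proper on $K$, for which the limit
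\[
\kappa:=\lim_{K\ni z\to\infty}\ \prod_{F(w)=z}\frac{P(z)}{P(w)}
\]
exists in $\C^*$. We say that $F$ is \emph{linear at infinity} if $P\circ F/P$ is bounded near infinity in $K$, and \emph{isometric at infinity} if its modulus tends to $1$ there.

\begin{thmA}
Let $F$ be resonant. Then $F$ admits an invariant probability measure of entropy $\log\la$, except possibly when $F$ is linear at infinity and $|\kappa|=1$.
\end{thmA}

Our second result describes maps that are linear at infinity, and explains the exception. Call an invariant probability measure $\mu$ \emph{tempered} if $\int\log^+\|z\|\,d\mu<\infty$. An ergodic tempered measure has Lyapunov exponents $L_1\ge L_2\ge-\infty$.

\begin{thmB}
Let $F$ be resonant and linear at infinity.
\begin{itemize}
\item[(1)] If $|\kappa|>1$, there is a unique tempered measure $\mu$ of entropy $\log\la$. It satisfies $L_1\ge L_2>0$. For every test function $\f$, the Ces\`aro means of $\la^{-n}F^n_*\f$ converge to $\int\f\,d\mu$ in $L^1_{\rm loc}$.
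\item[(2)] If $|\kappa|<1$, there is a unique tempered measure $\mu$ of entropy $\log\la$. It satisfies $L_1>0>L_2$, and $\mu=S\w T$ for a positive closed current $S$ with $F_*S=\la S$.
\item[(3)] If $|\kappa|=1$ and $F$ is not isometric at infinity, the supremum of the entropies of tempered measures is $\log\la$, and it is not attained.
\end{itemize}
\end{thmB}

Thus $|\kappa|$ takes over the role of the ratio $\la_2/\la_1$. Theorem~B applies to the general polynomial recursion $x_{n+1}=Q(x_{n-1},x_n)$ of order two.

\begin{thmC}
Let $F(x,y)=(y,Q(x,y))$, where $Q$ has degree $d\ge2$ and leading form $Q_d=ax^d+\dots+by^d$ with $ab\ne0$. Assume that the roots of $Q_d(1,\cdot)$ do not all have the same modulus. Then $F$ is resonant with $\la=d$, and it falls in case (1), (2) or (3) of Theorem~B according as $|a|>|b|$, $|a|<|b|$ or $|a|=|b|$.
\end{thmC}

No condition is imposed on the terms of lower order or on the critical orbits. When all the roots have modulus greater than one, $F$ is polynomial-like, and existence is due to Dinh and Sibony~\cite{DS1,DS2}. It is asked in~\cite{DLR} whether large families with $\la_1=\la_2$ can have exactly one measure of maximal entropy. Theorem~C answers this positively within the class of tempered measures.

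Some questions remain. We do not treat nonproper maps or maps that are isometric at infinity. For maps that are not linear at infinity we prove existence, but do not count the maximal measures.

\smallskip
The proofs start from the valuative analysis of~\cite{FJ1,FJ2}, which we use to show that $\log|P|$ performs a random walk along backward orbits near infinity. This walk is multiplicative unless $F$ is linear at infinity. In the linear case it is additive, with drift proportional to $-\log|\kappa|$, as for a random affine recursion; case~(3) is analogous to the critical case of~\cite{BBE}. To pass from infinity to the whole plane we use the Dirichlet energy along $T$, as in~\cite{BeD,DDG}. When $\la_1=\la_2$, composition with $F$ is an \emph{isometry} for this energy. This yields a substitute for the invariance principle of smooth dynamics~\cite{AV}. Our entropy estimates are noncompact variants of arguments of Gromov~\cite{Gr}, Yomdin~\cite{Y}, de Th\'elin~\cite{DT} and de Th\'elin--Vigny~\cite{DTV}.

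\smallskip
Section~\ref{s:geom} describes the dynamics near infinity, and Section~\ref{s:curr} the currents invariant under pushforward. Section~\ref{s:ent} relates these currents to entropy. We treat maps that are not linear at infinity in Section~\ref{s:nonlin}, and prove Theorem~B in Section~\ref{s:lin}; together these give Theorem~A. Theorem~C is proved in Section~\ref{s:ex}.

\section{Dynamics at infinity}\label{s:geom}

Throughout Sections~\ref{s:geom}--\ref{s:lin}, $F$ is resonant. We write $u=\frac12\log(1+\|z\|^2)$, $\om=dd^cu$, and $S_n\f=\sum_{j<n}\f\circ F^j$. The Jacobian determinant is $JF$. \emph{Far} means outside a sufficiently large ball. Counting preimages with multiplicity, set
\[
\La\f(z)=\la^{-1}\sum_{F(w)=z}\f(w).
\]
As $F$ is finite, $\La$ preserves continuity, compact support and plurisubharmonicity. A finite measure is \emph{balanced} if $\La^*\mu=\mu$; it is then invariant. For standard pluripotential theory we refer to~\cite{Dem}.

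\subsection{The eigenvaluation}
We use the notation of~\cite{FJ2}. Thus $\cV_0$ is the tree of normalized valuations at infinity, $\alpha$ is skewness, $F_*\nu=d(F,\nu)F_\bullet\nu$, and $Z_\nu$ is the Weil class of $\nu$. A \emph{prime} of a compactification $X$ is a component of $X_\infty=X\setminus\C^2$. Since $F$ is proper, $F_\bullet$ is continuous on $\cV_0$.

We have $\la_2<\la_1^2$ and $\la_1\in\mathbf N$. By~\cite[Theorem~2.4, Proposition~2.5, Theorem~A.8]{FJ2} there is an eigenvaluation $\nu_*$, divisorial or infinitely singular, with $F_*\nu_*=\la\nu_*$ and $\alpha(\nu_*)\ge0$. It has the following property.
\begin{itemize}
\item[($*$)] For quasimonomial $\nu\in\cV_0$, the sequence $\la^{-n}d(F^n,\nu)$ converges. If the limit is positive, as it is when $\alpha(\nu)>0$, then $F_\bullet^n\nu\to\nu_*$.
\end{itemize}
In particular $\deg F^n=O(\la^n)$.

Suppose $\nu_*$ were divisorial. Its ramification index would be $\la=\la_2$, so it would be its own unique preimage. By~\cite[Proposition~A.7]{FJ2} and $F_*F^*=\la$, we would get $F^*Z_{\nu_*}=Z_{\nu_*}$. Taking squares gives $\alpha(\nu_*)=0$, and $F$ would be a skew product~\cite[\S1.4, Proposition~2.7]{FJ2}. Hence $\nu_*$ is infinitely singular.

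By~\cite[Theorem~3.1]{FJ2} there is a smooth compactification $X$ on which the center $p$ of $\nu_*$ lies on a single prime $E=\{\zeta_1=0\}$, and $F$ is a superattracting germ at $p$ with $\zeta_1\circ F=\zeta_1^\la$. Let $U(p)\subset\cV_0$ be the open set of valuations centered at $p$. Its elements dominate $\nu_E$, and $d(F,\cdot)=\la$ on it. Note that $\alpha(\nu_E)>\alpha(\nu_*)\ge0$.

Fix a small bidisk $\Delta$ around $p$ with $F(\overline\Delta)\subset\Delta$, on which $F^n\to p$. Set
\[
\Om=\C^2\setminus\Delta,\qquad \Om_n=F^{-n}(\Om),\qquad K=\bigcap_n\Om_n .
\]
The closed sets $\Om_n$ decrease. Since $X_\infty\setminus\Delta$ is connected, $\Om$ is connected at infinity.

\subsection{The multiplier}
\begin{prop}\label{p:P}
There is a polynomial $P$ whose zero curve meets $X_\infty$ only at $p$, and whose polar divisor $H$ has support $X_\infty$. The quotient $P(z)^\la/\prod_{F(w)=z}P(w)$ has a limit $\kappa\in\C^*$ at infinity in $\Om$. If
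\[
V=\frac{\log^+|P|}{\deg P},\qquad \chi=\frac{\log|\kappa|}{\la\deg P},
\]
then $1+V$ is comparable to $1+u$ on $\Om$, and for some $\delta>0$,
\begin{equation}\label{e:drift}
\La V=V-\chi+O(e^{-\delta V})\quad\text{on }\Om .
\end{equation}
\end{prop}
\begin{proof}
A valuation in $]\nu_E,\nu_*[$ is dominated by a pencil valuation~\cite[\S1.4]{FJ2}. A generic member $Y=\{P=0\}$ of the pencil has a single branch at infinity, and this branch passes through $p$. Write $\operatorname{div}P=\overline Y-H$. Then $H\cdot E'=0$ for all primes $E'\ne E$, so $H=(\overline Y\cdot E)Z_{\ord_E}$. Its coefficient along $E'$ is a positive multiple of $\alpha(\nu_E\w\nu_{E'})>0$.

The norm $\prod P(w)$ is a polynomial with zero divisor $F_*Y$. This divisor meets $X_\infty$ only at $p$, with intersection number $\la(\overline Y\cdot E)$, because $F^*E=\la E$ near $p$. So the norm has polar divisor $\la H$. The quotient in the statement is therefore holomorphic and invertible near $X_\infty\setminus\{p\}$. It is constant on each complete prime, and also on $E\setminus\{p\}\simeq\C$, where it is rational. This gives $\kappa$ and~\eqref{e:drift}.
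\end{proof}

\begin{prop}\label{p:clusters}
There exist $\ell\ge1$ and a partition of the far part of $\Om_\ell$ into finitely many unbounded, relatively open and closed sets $D_i$, such that
\[
V\circ F=d_iV+b_i+O(e^{-\delta V})\quad\text{on }D_i
\]
for constants $d_i>0$, $b_i\in\mathbf R$ and $\delta>0$.
\end{prop}
\begin{proof}
The basin $\mathcal B=\bigcup F_\bullet^{-n}U(p)$ is open. If $\nu<\nu'\in\mathcal B$, then $d(F^n,\nu)\ge d(F^n,\nu')\ge c\la^n$, so $\nu\in\mathcal B$ by~($*$). Let $\nu_j$ be the curve valuations of the branches at infinity of $Y\cup F^{-1}(Y)$. They lie in $\mathcal B$, hence so does the compact tree $\Sigma=\bigcup[-\deg,\nu_j]$. Pick $\ell\ge1$ with $F_\bullet^\ell\Sigma\subset U(p)$.

Choose $X'$ dominating $X$ such that $F^\ell:X'\to X$ is holomorphic and all these branches meet $X'_\infty$ transversely at smooth points. The primes whose valuations lie in $\Sigma$ are contracted to $p$, so $\Om_\ell$ does not accumulate on them. Let $\Gamma_i$ be those connected components of the union of the other primes on which $\Om_\ell$ does accumulate. Let $D_i$ be the part of $\Om_\ell$ near $\Gamma_i$.

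Both $\nu(P)$ and $\nu(P\circ F)$ are linear combinations of the numbers $\alpha(\nu\w\nu_j)$, see~\cite[Appendix~A]{FJ1}. So they depend only on the retraction of $\nu$ to $\Sigma$, which is the same for all primes meeting $\Gamma_i$. Both polynomials tend to infinity along $D_i$. Hence, for suitable positive integers $r,r'$, the function $(P\circ F)^r/P^{r'}$ is holomorphic and invertible near $\Gamma_i$. It is constant on $\Gamma_i$, and the result follows with $d_i=r'/r$.
\end{proof}

We keep the notation $X'$, $\Gamma_i$. Since $F^\ell:\Om_\ell\to\Om$ is a branched cover, $\La^\ell\mathbf 1_{D_i}$ equals a constant $q_i>0$ on the far part of $\Om$. Let $d$ be the function equal to $d_i$ on $D_i$. Comparing leading terms in~\eqref{e:drift} gives
\begin{equation}\label{e:mart}
\La(1/d)=1\quad\text{on the far part of }\Om_\ell .
\end{equation}

\subsection{The Green function}
\begin{prop}\label{p:G}
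There exist $\vartheta<1$ and a continuous psh function $G\ge0$, with $G\circ F=\la G$ and $\{G=0\}=K$, pluriharmonic off $K$, with the following property. If $|v|\le C(1+u)$ on $\C^2$ and $v=au+O(1)$ on $\Delta$, then
\begin{equation}\label{e:G}
|\la^{-n}v\circ F^n-aG|\le C'\vartheta^n(1+u).
\end{equation}
\end{prop}
\begin{proof}
Split the far part of $\Om_{\ell+k}$ according to the itinerary $F^jz\in D_{i_j}$, $j<k$. On each unbounded piece, $V\circ F^k=\gamma V+O(1)$ with $\gamma=\prod d_{i_j}$. Suppose $r$ of these factors differ from $1$. By~\eqref{e:mart}, at most $\la-1$ preimages of a point share a value $d\neq1$. So $F^{\ell+k}$ maps the piece onto the far part of $\Om$ with degree at most $\la^{\ell+k}(1-1/\la)^r$.

Fix a germ of curve going to infinity in $\Om$. Its preimage has a branch in the piece, of some degree $e$ at most this number. Along the branch, $P$ has a pole, while $P\circ F^{\ell+k}$, and hence $P\circ F^k$, has a pole of order $O(e)$. Therefore
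\[
\gamma\le C\min\{\la^k(1-1/\la)^r,\ (\max d_i)^r\}=o(\la^k),
\]
uniformly in $r$. Fixing a large $k$ and iterating, we find $\vartheta\in(1/\la,1)$ such that $u(F^nz)\le C(\vartheta\la)^n(1+u(z))$ whenever $F^{n-1}z\in\Om$.

On $\Delta$ we have $u=-b_E\log|\zeta_1|+O(1)$ for an integer $b_E>0$. Put $G=-b_E\log|\zeta_1|$ there, extend by $G\circ F=\la G$, and set $G=0$ on $K$. If $F^nz\in\Delta$, the left side of~\eqref{e:G} is $O(\la^{-n})$. Otherwise both of its terms are $O(\vartheta^n(1+u))$; for $G$, apply the last estimate at the time of entry into $\Delta$. Taking $v=u$ shows that $G$ is continuous and psh.
\end{proof}

The current $T=dd^cG$ is supported in $K$, and $F^*T=\la T$, $T\w T=0$. In particular $K$ is unbounded, hence so is each $D_i\cap K$. By~\eqref{e:mart}, $F$ is linear at infinity iff all $d_i=1$. It is isometric at infinity iff moreover all $b_i=0$.

Since $G$ is continuous, if psh functions $v_n$ converge to $v$ in $L^1_{\rm loc}$, then they converge in $L^1_{\rm loc}(\om\w T)$, and $dd^cv_n\w T\to dd^cv\w T$ vaguely.

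\subsection{Fluxes}
For a difference $v$ of continuous psh functions near $K$, write $\rho_v=dd^cv\w T$. The equality $\la_1=\la_2$ gives
\[
\rho_{\La v}=F_*\rho_v,\qquad \rho_{v\circ F}=\La^*\rho_v .
\]
Set $\rho=\rho_V$ and $\rho^R=\rho_{\max(V,R)}$. These measures have compact support, and $V=0$ on $\supp\rho$. As $\La^nV-V$ is bounded on $\Om$, we have
$1=\int dd^c\La^nV\w\om=\la^{-n}\int dd^cV\w F^{n*}\om$.
By~\eqref{e:G} and the comparison principle recalled in Section~\ref{s:curr}, $\rho$ is a probability measure. So is $\rho^R$.

Put $c_n^+=\int V\circ F^n\,d\rho$ and $c_n^-=\int\La^nV\,d\rho$. Stokes' formula gives
\[
\int(\La^nV-V)\,d(\rho^R-\rho)=\int(R-V)^+\,d(F^n_*\rho-\rho)=-\int\min(V,R)\,dF_*^n\rho .
\]
Letting $R\to\infty$ and using~\eqref{e:drift}, we obtain
\begin{equation}\label{e:recip}
c_n^+-c_n^-=n\chi .
\end{equation}

Choose bounded smooth functions $\psi_i$ which, near the far part of $K$, equal $1$ around $D_i$ and $0$ around the other pieces. If $\rho_v$ has finite mass, then
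\begin{equation}\label{e:flux}
\fl_i(v):=\int\psi_i\,d\rho_v-\int v\,dd^c\psi_i\w T=\lim_{R\to\infty}\frac1R\int v\psi_i\,d(\rho^{2R}-\rho^R).
\end{equation}
This is Stokes' formula with the cutoff $R^{-1}(\max(V,2R)-\max(V,R))$. Thus $\fl_i(v)=0$ when $v$ is bounded on $D_i\cap K$, and $\sum_i\fl_i(v)$ is the total mass of $\rho_v$. Set $m_i=\fl_i(V)$. It equals $\rho^R(D_i)$ for large $R$. Then
\begin{equation}\label{e:m}
m_i>0,\qquad \sum m_i=\sum d_im_i=1 .
\end{equation}
Indeed, $\fl_i(V\circ F)=d_im_i$. Moreover $\fl_i(V\circ F^\ell)=\La^{*\ell}\rho^R(D_i)=q_i>0$, and this is at most $Cm_i$ by~\eqref{e:flux}.

\section{Invariant currents}\label{s:curr}

A positive closed $(1,1)$-current $S$ on $\C^2$ will be called \emph{invariant} if $\|S\|:=\int S\w\om<\infty$ and $F_*S=\la S$. Then $S=dd^cg$ with $g\le\|S\|u+O(1)$, the function $\La g-g$ is constant, and $S\w T$ is an invariant measure. This measure has no atoms, as $G$ is continuous.

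We use the \emph{comparison principle}: if $v\le v'+O(1)$ are continuous and psh, and $v'$ is an exhaustion, then $\int S\w dd^cv\le\int S\w dd^cv'$ for every positive closed $S$.

Let $W$ be a smooth Weil function of $H/\deg P$ on $\C^2$. Thus $W=V+O(1)$ on $\Om$, and we can take $|dW|$ of polynomial growth.

\begin{lem}\label{l:mass}
Let $S=dd^cg$ be invariant. If $v$ is continuous, psh and as in Proposition~\ref{p:G}, then
\[
\int S\w dd^cv=a\int S\w T=a\|S\| .
\]
The trivial extension $\overline S$ to $X$ has class $\|S\|H/\deg P$, and $g\le\|S\|W+O(1)$.
\end{lem}
\begin{proof}
Invariance gives $\int S\w dd^cv=\int S\w dd^c(\la^{-n}v\circ F^n)$. This tends to $a\int S\w T$ by~\eqref{e:G} and comparison. The case $v=u$ gives the second equality.

Now let $A$ be a very ample divisor supported on $X_\infty$, and let $v$ be the logarithm of the norm of a basis of its sections. We get $\{\overline S\}\cdot A=\|S\|\ord_E(A)/b_E=\|S\|(H\cdot A)/\deg P$. This determines the class. Since the primes form a basis of $H^2(X)$, the polar divisor of $g$ is $\|S\|H/\deg P$.
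\end{proof}

\begin{lem}\label{l:curves}
An invariant current charges no curve. Hence, by Siu's theorem, the set where its Lelong number is at least $\eta>0$ is discrete.
\end{lem}
\begin{proof}
The part $S_0$ of the Siu decomposition carried by curves is invariant, since $F$ is finite. Suppose $S_0\ne0$. By Lemma~\ref{l:mass}, the invariant measure $S_0\w T$ charges an irreducible algebraic curve $Y'$, which is periodic by Poincar\'e recurrence. As $G\not\equiv0$ on $Y'$, its closure passes through $p$, and one of its branches at $p$ is periodic. So $F^k_\bullet\nu=\nu$ for some $k\geq1$ and some curve valuation $\nu\in U(p)$.

Pick $\nu'<\nu$ in $U(p)$ with $\alpha(\nu')>0$. The map $F_\bullet$ preserves the order on $U(p)$, because $d(F,\cdot)$ is constant there. So ($*$) gives $\nu_*\le\nu$. This is impossible, as $\nu_*$ is an infinitely singular end.
\end{proof}

\begin{lem}\label{l:compact}
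If $S=dd^cg$ is invariant and $S\w T$ has compact support, then $g-\|S\|V$ has a finite limit at infinity in $\Om$.
\end{lem}
\begin{proof}
Choose $C$ with $u<C$ on $\supp(S\w T)$, and put $v=\max(G,u-C)$. Then $S\w dd^cv\ge S\w T$, and the two masses agree by Lemma~\ref{l:mass}. Hence $S\w\om=0$ on $\{u>G+C\}$.

We have $G\le C\vartheta^n(1+u)$ on $\Om_n$, so $S$ vanishes on the far part of $\Om_n$ for large $n$. By invariance it vanishes on the far part of $\Om$. The same holds for any smaller bidisk $\Delta$, so $\supp\overline S$ meets $X_\infty$ only at $p$.

By Lemma~\ref{l:mass}, $g-\|S\|V$ extends pluriharmonically near $X_\infty\setminus\{p\}$. It is constant on the complete primes. On $E\setminus\{p\}\simeq\C$ it is harmonic of logarithmic growth, hence also constant.
\end{proof}

\section{Entropy}\label{s:ent}

The results of this section hold for all resonant maps.

\begin{prop}\label{p:lower}
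If $S$ is invariant and $\|S\|=1$, then $S\w T$ has entropy $\log\la$.
\end{prop}

\begin{prop}\label{p:dich}
Let $\mu$ be ergodic and tempered, with entropy $\log\la$. Then $L_1>0$, and:
\begin{itemize}
\item[(a)] if $L_2\le0$, then $\mu=S\w T$ for an invariant current $S$;
\item[(b)] if $L_2\ge0$, then $\mu$ is balanced.
\end{itemize}
\end{prop}

Note that Proposition~\ref{p:lower} needs no integrability assumption.

\subsection{Proof of Proposition~\ref{p:lower}}
Set $\mu=S\w T$. Only the lower bound is needed. Fix $\eta>0$ and a ball $B$ with $\mu(B)>1-\eta$. For $f=\log(1+u)$, the function $f\circ F-f$ is bounded. So $f(F^nx)=o(n)$ almost everywhere, by Birkhoff's theorem and recurrence. Hence $\log^+\|DF^N(x)\|\le e^{o(N)}$. For large $N$, the set
\[
B_N=\{x\in B\ |\ F^Nx\in B,\ \log^+\|DF^N(x)\|\le e^{\eta N}\}
\]
therefore has measure at least $1-3\eta$.

Recall that $u\circ F^k\le C\la^k(1+u)$. Put $\e=\exp(-C_1\la^N)$, with $C_1=C_1(B)$ so large that $DF^N$ varies by at most $1$ on balls of radius $3\e$ centered in $B$. Partition $B$ into finitely many sets of diameter at most $\e$, and add $\C^2\setminus B$ as one more cell.

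Let $x\in B$, and let $\xi_n(x)$ be its cylinder of length $n$ for $F^N$. Let $0=t_0<\dots<t_k$ be the times $jN$, $j<n$, at which its orbit lies in $B$. Set
\[
\phi_i=\log^+\bigl(\|F^{t_i}-F^{t_i}x\|/\e\bigr).
\]
On $\{\phi_{i-1}\le1\}$ we have $\phi_i\le M_i$, with $M_i=C_B\la^{t_i-t_{i-1}}$ in general and $M_i=2+e^{\eta N}$ when $F^{t_{i-1}}x\in B_N$. Here $C_B\geq 1$ does not depend on $N$. Define
\[
a_0=1,\quad a_i=\frac{a_{i-1}}{2M_i},\quad U_i=\max_{j\le i}a_j\phi_j,\quad O_i=\{U_i<a_i\}.
\]
The sets $O_i$ are bounded and decrease. On $\overline{O}_{i-1}$ we have $a_i\phi_i\le a_{i-1}/2$, so $U_i=U_{i-1}$ near $\partial O_{i-1}$. By Stokes' formula,
\[
\int_{O_i}S\w dd^cU_i\le\int_{O_{i-1}}S\w dd^cU_{i-1}\le\dots\le\int_{O_0}S\w dd^c\phi_0\le1 .
\]
On $O_k$ we have $0\le G\circ F^{t_k}\le C$. The psh function $\max\{U_k,\ a_k(G\circ F^{t_k}+C)/4C\}$ equals its first entry near $\partial O_k$, and its second entry near $\{U_k=0\}\supset\xi_n(x)$. Therefore
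\[
\mu(\xi_n(x))\le 4C\prod_{i=1}^k2M_i\la^{-(t_i-t_{i-1})}.
\]
Each factor is at most $2C_B$, and each visit to $B_N$ contributes a factor at most $6e^{\eta N}\la^{-N}$. Integrating $-\log\mu(\xi_n(x))$ over $B$ and letting $n\to\infty$ gives
\[
Nh_\mu(F)\ge(1-4\eta)N(\log\la-\eta)-C_B' .
\]
Let $N\to\infty$, then $\eta\to0$.\qed

\subsection{Proof of Proposition~\ref{p:dich}}
We first convert entropy into volume.

\begin{lem}\label{l:vol}
We have $L_1>0$. For every continuous $\f$ with compact support,
\[
\liminf_{n\to\infty}\frac1n\log\int e^{S_n\f}\,\om^{2-k}\w F^{n*}\om^k\ \ge\ \log\la+\int\f\,d\mu
\]
holds with $k=1$ if $L_2\le0$, and with $k=2$ if $L_2\ge0$.
\end{lem}
\begin{proof}
Set $L=L_1^++L_2^+$ and fix $\eta>0$. By the ergodic theorems and Egorov's theorem, the following hold uniformly for $x$ in a set of measure greater than $1/2$, for $0\le i\le j\le n$, and for $k=1,2$:
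\[
u(F^jx)=o(n),\qquad \|{\textstyle\bigwedge^k}DF^{j-i}(F^ix)\|\le e^{(j-i)L+o(n)},\qquad S_n\f(x)=n\!\int\!\f\,d\mu+o(n).
\]
For the middle estimate, cut $[i,j]$ into blocks of a fixed large length and apply Birkhoff's theorem to their norms. We may also assume that $\|\bigwedge^kDF^n(x)\|\ge e^{nL-o(n)}$ whenever $L=L_1+\dots+L_k$. By Katok's argument~\cite{Ka}, this set contains $(\la e^{-\eta})^n$ points that are $(n,\e)$-separated, for a fixed $\e>0$ and all large $n$.

Let $B_x$ be the Bowen ball of length $n+1$ and radius $e^{-\eta n}$ around one of these points. These balls are disjoint. For $y\in B_x$, the matrices $DF(F^jy)$ and $DF(F^jx)$ differ by at most $e^{-\eta n+o(n)}$. Expand a product of the former in terms of these differences. There are at most $n^r$ terms containing $r$ differences, so
\[
\|{\textstyle\bigwedge^k}DF^{j-i}(F^iy)-{\textstyle\bigwedge^k}DF^{j-i}(F^ix)\|\le e^{(j-i)L-\eta n/2}.
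\]
Thus all the estimates above hold throughout $B_x$.

By Lelong's inequality, the graph of $(F,\dots,F^n)$ over $B_x$ has volume at least $ce^{-4\eta n}$. Its volume form is $\sum_{i,j}F^{i*}\beta\w F^{j*}\beta$, with $\beta=dd^c\|z\|^2$. For $i\le j$, the corresponding term is comparable to $|JF^i|^2\,\|DF^{j-i}\|^2\circ F^i\,\beta^2$. Hence $\operatorname{vol}(B_x)\ge e^{-2nL-5\eta n}$.

All the $B_x$ lie in a ball of radius $e^{o(n)}$, so $2L\ge\log\la-6\eta$ and $L_1>0$. For $k$ as in the statement, we get $\int_{B_x}\om^{2-k}\w F^{n*}\om^k\ge e^{-6\eta n}$. Sum over $x$ and let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of (b)]
For $f$ continuous with compact support, put $\f=f-(\log\La e^f)\circ F$. Then $\La e^\f=1$, so $\int e^{S_n\f}F^{n*}\om^2=\la^n$. Lemma~\ref{l:vol} gives $\int f\,d\mu\le\int\log\La e^f\,d\mu$. Replace $f$ by $tf$ and let $t\to0$ from both sides.
\end{proof}

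\begin{proof}[Proof of (a)]
The measures $S\w T$ with $S$ invariant and $\|S\|\le1$ form a vaguely compact convex set containing $0$. By the Hahn--Banach theorem it suffices, given a test function $\f$ with $\bar\f:=\int\f\,d\mu>0$, to find such an $S$ with $\int\f\,S\w T\ge\bar\f$.

For small $t>0$, set $e_k=\exp(tS_k\f)$ and $R_k=\la^{-k}F^k_*(e_k\om)$. Then $R_{k+1}=\la^{-1}F_*(e^{t\f}R_k)$. Define $R_k\w T=F^k_*(e_k\om\w T)$, so that
\begin{equation}\label{e:wedge}
\int\psi\,R_k\w T=\langle dd^c(\psi R_k),G\rangle
\end{equation}
for test functions $\psi$. Let $M_k=\int R_k\w\om$ and $M'_k=\int R_k\w T$.

Put $\om_j=F^{j*}(\mathbf 1_{\supp\f}\,\om)$. By the Cauchy--Schwarz inequality, both $\pm dd^ce_k$ and $t^{-1}de_k\w d^ce_k/e_k$ are bounded by $Cte_k\sum_{j<k}(k-j)^2\om_j$. We also have
\[
\int e_k\,\om\w\om_j\le e^{Ct(k-j)}\la^jM_j .
\]
On $\supp\om_j$, \eqref{e:G} gives $|\la^{-k}u\circ F^k-G|\le C\la^{-j}\vartheta^{k-j}$. Since $e_k-1$ has compact support,
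\[
M_k-M_k'=\int(\la^{-k}u\circ F^k-G)\,dd^ce_k\w\om+O(1).
\]
So there is $\vartheta'<1$ such that, for small $t$ and with constants independent of $t$ and $k$,
\begin{equation}\label{e:LY}
\|dR_k\|+\|dd^cR_k\|+|M_k-M'_k|\le C+Ct\sum_{j\le k}\vartheta'^{\,k-j}M_j .
\end{equation}

Let $A_n=\sum_{k<n}M'_k$. Summing~\eqref{e:LY} gives $\sum_{k<n}M_k\le2A_n+Cn$. By Lemma~\ref{l:vol}, $A_n$ grows at exponential rate at least $t\bar\f$. Hence $\limsup M'_n/A_n\ge t\bar\f$. Choose $n$ with $n\le t^2A_n$ and $M'_n/A_n\ge t\bar\f-t^2$, and put $R=A_n^{-1}\sum_{k<n}R_k$. Then $\|R\|\le3$, $\int R\w T=1$, and
\[
\int(e^{t\f}-1)\,R\w T=(M'_n-M'_0)/A_n .
\]
It follows that $\int\f\,R\w T\ge\bar\f-O(t)$ and $M'_n/A_n=O(t)$. By~\eqref{e:LY}, the currents $dR$, $dd^cR$ and $\la^{-1}F_*(e^{t\f}R)-R=(R_n-R_0)/A_n$ all have mass $O(t)$.

Any limit $S$ of $R$ as $t\to0$ is therefore invariant. The measures $dd^c(\psi R)$ have bounded mass and $G$ is continuous, so~\eqref{e:wedge} shows that $R\w T\to S\w T$ vaguely. Thus $\|S\|=\int S\w T\le1$ and $\int\f\,S\w T\ge\bar\f$.
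\end{proof}

\subsection{Inverse branches}\label{s:pesin}
In case (b), $\log|JF|$ is $\mu$-integrable. Since $\mu$ is balanced, a backward orbit $(z_{-n})$ in the natural extension is obtained from $z_0$ by choosing preimages uniformly at random. We need the usual construction of inverse branches, as in~\cite{BrD}.

\emph{Let $\eta>0$. For almost every backward orbit there is $C$ such that $u(z_{-n})\le\eta n+C$, and the branch of $F^{-n}$ sending $z_0$ to $z_{-n}$ is defined on the ball of radius $C^{-1}\min\{1,e^{n(L_2-\eta)}\}$, with derivative at most $Ce^{-n(L_2-\eta)}$.}

Compactness of the support plays no role here. Indeed, fix a large $N$ such that $\int\log\|(DF^N)^{-1}\|\,d\mu<-N(L_2-\eta/2)$. By integrability, $\|z_{-n}\|$ and $|JF(z_{-n})|^{-1}$ are at most $e^{o(n)}$. So the local inverse of $F^N$ at time $-n$ exists on a ball of radius $e^{-o(n)}$, with derivative at most twice its value at the center. Compose these maps and apply Birkhoff's theorem.

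\section{Existence: the nonlinear case}\label{s:nonlin}

\begin{prop}\label{p:nonlin}
If $F$ is not linear at infinity, there is a nonzero invariant current. Consequently $F$ has an invariant probability measure of entropy $\log\la$.
\end{prop}
\begin{proof}
Set $g_n=\frac1n\sum_{k<n}\La^kV$. The currents $dd^cg_n$ have mass one, and all their limits are invariant. Suppose that they tend to $0$. Then $g_n$ tends to $0$ in $L^1_{\rm loc}$ modulo constants, and the probability measures $\rho_{g_n}=\frac1n\sum_{k<n}F^k_*\rho$ escape to infinity.

Since $g_n-V$ is bounded on $K$, we have $\fl_i(g_n)=m_i$. As $\int dd^c\psi_i\w T=0$,
\[
\int\psi_i\,d\rho_{g_n}=m_i+\int g_n\,dd^c\psi_i\w T\longrightarrow m_i .
\]
Let $f=\log(1+V)$. The function $f\circ F-f$ is bounded on $K$ and tends to $\log d_i$ at infinity in $D_i$. Since $f=0$ on $\supp\rho$,
\[
0\le\frac1n\int f\circ F^n\,d\rho=\int(f\circ F-f)\,d\rho_{g_n}\longrightarrow\sum m_i\log d_i .
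\]
But the $d_i$ are not all equal to $1$, so this limit is negative by~\eqref{e:m} and Jensen's inequality. This contradiction proves the first assertion. The second follows from Proposition~\ref{p:lower}.
\end{proof}

\section{The linear case: proof of Theorem~B}\label{s:lin}

Assume now that all $d_i=1$. Then $b:=V\circ F-V$ is bounded on $\Om_\ell$ and tends to $b_i$ at infinity in $D_i$. Almost all ergodic components of a tempered measure of entropy $\log\la$ are tempered of entropy $\log\la$. So for uniqueness and nonexistence it suffices to consider ergodic measures.

\subsection{Energy}
Let $\cE$ be the space of differences $v$ of continuous psh functions near $K$ such that $v$ is bounded on $K$ and $\rho_v$ has finite mass. The cutoff used in~\eqref{e:flux} gives
\[
\langle v,v'\rangle:=\int dv\w d^cv'\w T=-\int v\,d\rho_{v'}\qquad(v,v'\in\cE).
\]
Denote the associated seminorm by $\|\cdot\|_T$. The map $v\mapsto v\circ F$ is an isometry with adjoint $\La$. Hence
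\begin{equation}\label{e:pyth}
\|v\|_T^2=\|\La v\|_T^2+\|v-(\La v)\circ F\|_T^2 .
\end{equation}
If $v$ is continuous and psh near $K$, and $|v-V|\le t$ on $K$, then $\rho_v$ has mass one and $\|v-V\|_T^2\le2t$. We also have
\begin{equation}\label{e:cocycle}
\|V\circ F^n-V\|_T^2=\int(V\circ F^n-V)\,d(\rho-\La^{*n}\rho)=c_n^++c_n^- .
\end{equation}

The potential of an invariant current could a priori be very singular. The next lemma shows that a potential of energy $o(n)$ can replace it for $n$ iterates. We prove it in~\S\ref{s:approx}.

\begin{lem}\label{l:approx}
Let $\mu=S\w T$ be tempered, with $S$ invariant. Let $0<a<1$, $\eta>0$, and let $0\le\f\le1$ be a test function. For all large $n$ there is a continuous psh function $v$ near $K$ with $|v-V|\le\eta n$ on $K$ and
\[
\int\f\circ F^k\,d\rho_v\ge a\int\f\,d\mu-\eta\qquad(0\le k<n).
\]
If $a$ is small enough, in terms of $F$ only, then $v$ can be taken psh on $\C^2$ with $v\le u+O(1)$.
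\end{lem}

We shall twice use the following convex $C^1$ function, depending on $s,R>0$:
\begin{equation}\label{e:Phi}
\Phi(t)=\max(t,R)+s^{-1}\theta(t),\qquad\theta(t)=e^{-s(t-R)^+}.
\end{equation}
Note that $\Phi'=1-\theta$ and $\Phi''=s\theta\,\mathbf 1_{t>R}$.

\subsection{Stationary measures}
For small $\tau\ge0$, define a Markov operator on $\Om_\ell$ by
\[
\La_\tau\f=\La\bigl((1+\tau\tilde b)\f\bigr),\qquad\tilde b=b-(\La b)\circ F .
\]
Let $\mu_0$ be normalized Lebesgue measure on a ball $B\subset\Om_\ell$, and $\mu_n=\La_\tau^{*n}\mu_0$.

\begin{lem}\label{l:stat}
Suppose $\La_\tau^\ell V\le V-c$ on the far part of $\Om_\ell$, with $c>0$. Then there are $s,C>0$ and $\gamma<1$ with $\La_\tau^ne^{sV}\le C\gamma^ne^{sV}+C$. Every Ces\`aro limit of $(\mu_n)$ is a tempered measure, does not charge $\{JF=0\}$, and has entropy at least $\log\la-O(\tau)$.
\end{lem}
\begin{proof}
The increments of $V$ are bounded. For small $s$, Taylor's formula gives $\La_\tau^\ell e^{sV}\le(1-sc/2)e^{sV}+C$, and the first claim follows. A Ces\`aro limit $\mu$ is thus a probability measure that integrates $u$, with $\La_\tau^*\mu=\mu$. It is invariant because $\La_\tau(\f\circ F)=\f$.

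Since $u=O(n)$ on $F^{-n}B$, we have $\int|JF^n|^{-2}d\mu_n\le C(2/\la)^n\operatorname{vol}(F^{-n}B)\le e^{Cn}$. By Jensen's inequality, $\sum_{k=1}^n\int\log|JF|\,d\mu_k\ge-Cn$. The function $\log|JF|$ is upper semicontinuous and at most $C(1+u)$, so $\int\log|JF|\,d\mu>-\infty$.

The conditional measures of $\mu$ on the fibers of $F$ therefore consist of $\la$ distinct atoms, with weights $(1+\tau\tilde b)/\la$. Their mean entropy bounds $h_\mu(F)$ from below.
\end{proof}

\subsection{The case $|\kappa|>1$}
By~\eqref{e:drift}, Lemma~\ref{l:stat} applies with $\tau=0$. It gives a balanced tempered measure $\mu^+$ of entropy $\log\la$. This measure has no atoms, since the image of an atom would be $\la$ times heavier.

We claim that there is no invariant current $S=dd^cg$ with $\|S\|=1$. Suppose there is one, and write $\La g=g+c$. Fix $\eta>0$. By Lemma~\ref{l:curves} there is a compact set $A$, whose interior has $\mu^+$-measure greater than $1-\eta$, on which the Lelong numbers of $g$ are less than $\eta$. Then $\mu_n(A)>1-\eta$ for infinitely many $n$. By Skoda's theorem, $e^{-g/\eta}$ is integrable on $A$ and $e^{-g-5u}$ is integrable on $\C^2$.

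The density $y_n$ of $\mu_n$ is at most $C|JF^n|^2$. So $\log^+y_n\le CS_n(1+u)$ has norm $O(n)$ in $L^2(\mu_n)$. Apply the inequality $xy\le y\log^+y+e^x$, with $x=-g/\eta$ on $A$ and $x=-g-5u$ off $A$. For infinitely many $n$ we get
\[
-nc+O(1)=\int(-g)\,d\mu_n\le C(\eta+\sqrt\eta)\,n+O(1).
\]
Hence $c\ge0$. For any $z$, the set $F^{-n}(z)$ eventually lies in $\Om_\ell$, because $G$ tends to $0$ on it. Lemmas~\ref{l:mass} and~\ref{l:stat} now give
\[
g(z)\le\limsup\La^ng(z)\le\limsup\La^nV(z)+C\le C' .
\]
So $g$ is constant, which proves the claim.

Let $\mu$ be ergodic and tempered, of entropy $\log\la$. By Proposition~\ref{p:dich}, $L_2>0$ and $\mu$ is balanced. For a test function $\f$, set $\f_n=\frac1n\sum_{k<n}\La^k\f$. Then $\pm dd^c\f_n\le\frac Cn\sum_{k<n}\la^{-k}F_*^k\om$. The right side has bounded mass and its limits are invariant, so it tends to $0$. Thus $(\f_n)$ is relatively compact in $L^1_{\rm loc}$, and its limits are bounded and pluriharmonic, hence constant.

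By~\S\ref{s:pesin}, near a typical point $z_0$ there is a ball on which a proportion $1-\eta$ of the backward orbits of $z_0$ define contracting inverse branches. These orbits equidistribute to $\mu$. So every limit constant is $\int\f\,d\mu+O(\eta)$. Therefore $\f_n\to\int\f\,d\mu$, which also shows that $\mu$ is unique. This proves~(1).

\subsection{The case $|\kappa|<1$}
Put $c=-\chi>0$. In~\eqref{e:Phi}, take $s\le\delta$ small and $R$ large. By~\eqref{e:drift} and Taylor's formula, on $K$,
\[
\La\Phi(V)-\Phi(V)\le c\,(1-\theta(V))+C(e^{-\delta R}+s)\,\theta(V)\le c-\tfrac c2\,\theta(V).
\]
Let $v=\max(V,\e u+M)$, with $\e$ so small that $v=V$ on the far part of $K$. By Stokes' formula and~\eqref{e:recip},
\[
\int\La^n\Phi(V)\,d\rho_v\ge\int\La^nV\,d\rho_v\ge c_n^--C\ge nc-C .
\]
Summing the previous inequality, we get $\sum_k\int\La^k\theta(V)\,d\rho_v<\infty$. The same holds for $\rho$. For large $M$, a multiple of $\rho_v$ dominates $|\rho_\f|$ for a given test function $\f$. Hence
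\begin{equation}\label{e:trans}
\sum_{k\ge0}\int\La^k\theta(V)\,d(\rho+|\rho_\f|)<\infty .
\end{equation}

\emph{Existence.} The function $\epsilon=\La V-V-c$ is $O(\theta(V))$ on $K$, and
\[
\int\f\,d(F^{k+1}_*\rho-F^k_*\rho)=\int\La^k\epsilon\,d\rho_\f,\qquad c_n^+=c_n^--nc=\sum_{k<n}\int\La^k\epsilon\,d\rho .
\]
By~\eqref{e:trans}, $c_n^+$ is bounded and $F^n_*\rho$ converges to a tempered measure $\mu^-$. Let $g$ be a limit, modulo constants, of $g_n=\frac1n\sum_{k<n}\La^kV$. Then $S=dd^cg$ is invariant and $S\w T=\mu^-$. So $\|S\|=1$, and $\mu^-$ has entropy $\log\la$ by Proposition~\ref{p:lower}. Since $\int(\La g_n-g_n)\,d\rho=c_n^-/n\to c$, we have $\La g=g+c$.

\emph{Hyperbolicity.} Let $\mu$ be ergodic and tempered, of entropy $\log\la$, and suppose $L_2\ge0$. Take a typical point $z$ and a small $\eta>0$. By~\S\ref{s:pesin}, for large $n$ a proportion $1-\eta$ of the branches of $F^{-n}$ are defined on $B(z,e^{-2\eta n})$ and take values in $\{V\le C\eta n\}$. All other preimages of this ball lie in $\{V\le Cn\}$. So, on the ball,
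\[
g=\La^ng-nc\le\La^nV+C-nc\le-nc/2 .
\]
The Lelong number of $g$ at $z$ is then at least $c/4\eta$. For small $\eta$ this exceeds $\|S\|=1$, which is impossible. Hence $L_2<0<L_1$.

\emph{Uniqueness.} By Proposition~\ref{p:dich}, Lemma~\ref{l:approx} applies to $\mu$. Let $v$ be the function it provides. The numbers $\langle\f,\f\circ F^k\rangle=-\int\La^k\f\,d\rho_\f$ are absolutely summable by~\eqref{e:trans}, so $\|S_n\f\|_T^2=O(n)$. Consequently
\[
\frac1n\Bigl|\int S_n\f\,d(\rho_v-\rho)\Bigr|=\frac1n\,|\langle S_n\f,v-V\rangle|\le C_\f\sqrt\eta .
\]
Letting $n\to\infty$ gives $\int\f\,d\mu^-\ge a\int\f\,d\mu-\eta-C_\f\sqrt\eta$. Now let $\eta\to0$ and $a\to1$. We obtain $\mu^-\ge\mu$, so $\mu=\mu^-$. This proves~(2). Together with~(1) and Proposition~\ref{p:nonlin}, it proves Theorem~A.

\subsection{The case $|\kappa|=1$}
Here $\La b=O(e^{-\delta V})$. We assume that $F$ is not isometric at infinity, so that
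\begin{equation}\label{e:var}
\La^\ell(b^2)\longrightarrow\sum q_ib_i^2>0\quad\text{at infinity in }\Om .
\end{equation}
Since $\sum q_ib_i=0$, the $b_i$ are not all equal.

For $\tau>0$ we have $\La_\tau V-V=-\tau\La(b^2)+o(1)$ at infinity. By~\eqref{e:var}, Lemma~\ref{l:stat} applies for every small $\tau>0$. So the supremum in~(3) equals $\log\la$.

It remains to show that it is not attained. Suppose that $\mu$ is ergodic and tempered, of entropy $\log\la$.

\smallskip
\emph{Step 1: balanced measures have compact support.}
Take $s=\delta$ and $R$ large in~\eqref{e:Phi}. Let $z\in K$ with $V(z)>R$, and let $w$ be a random point of $F^{-\ell}(z)$. The variable $V(w)-V(z)$ is bounded and has mean $O(e^{-\delta V})$. Its $\ell$ successive increments have conditional means of the same order, so by~\eqref{e:var} its variance is bounded below. It therefore exceeds a fixed positive number with a fixed positive probability. Hence, on $K\cap\{V>R\}$,
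\[
\La^\ell\Phi(V)-\Phi(V)\ge(c'-Ce^{-\delta R})\,\theta(V)>0 .
\]
On the rest of $K$ the left side is nonnegative. Its integral against a balanced measure is that of the bounded coboundary $\Phi(V)-\Phi(V)\circ F^\ell$, which is zero. So the measure is carried by $K\cap\{V\le R\}$.

As a consequence, $c_n^-=o(n)$. Indeed, $c_n^-/n$ is the integral of $\La V-V$ against $\frac1n\sum_{k<n}\La^{*k}\rho$. This function vanishes at infinity in $K$, and its integral against any balanced limit is zero. By~\eqref{e:recip} and~\eqref{e:cocycle},
\begin{equation}\label{e:small}
\|V\circ F^n-V\|_T^2=o(n).
\end{equation}

\emph{Step 2: some potential of small energy does not escape.}
We claim that there are a test function $\f\ge0$ and continuous psh functions $v_n\le u+O(1)$ on $\C^2$, with $\sup_K|v_n-V|=o(n)$, such that
\begin{equation}\label{e:stay}
\liminf\frac1n\int S_n\f\,d\rho_{v_n}>0 .
\end{equation}
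If $L_2\le0$, this follows from Proposition~\ref{p:dich} and Lemma~\ref{l:approx}.

If $L_2>0$, then $\mu$ is balanced and has compact support. By~\S\ref{s:pesin} there are a ball $B$ and a family of backward orbits of its center, of probability at least $1/2$, whose branches map $B$ into the $1$-neighborhood of $\supp\mu$. Let $B'$ be a ball containing this neighborhood, its preimage, and $\supp\rho$. Put $M_n=\max_{k\le n}\sup_{B'}\La^kV$.

A random backward orbit of $z\in B$ either follows the family up to time $n$, or leaves it at a point of $B'$. The second event has probability at most $1/2$. So $\sup_B\La^nV\le M_0+M_n/2$. Since $dd^c\La^nV$ has mass one, $\sup_{B'}\La^nV\le\sup_B\La^nV+C$. Hence $M_n$ is bounded, and so is $c_n^+=c_n^-$. The measures $F^n_*\rho$ are then tight, and~\eqref{e:stay} holds with $v_n=V$.

\smallskip
\emph{Step 3: invariance along $T$.}
Apply~\eqref{e:pyth} to $\La^k(v_n\circ F^n-v_n)$ for $k<n$, and sum. By~\eqref{e:small},
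\[
\sum_{k<n}\|(\La^{k+1}v_n)\circ F-\La^kv_n\|_T^2\le\|v_n\circ F^n-v_n\|_T^2=o(n).
\]
Set $g_n=\frac1n\sum_{k<n}\La^kv_n$ and $h_n=(\La g_n)\circ F-g_n$. By convexity, $\|h_n\|_T\to0$.

The currents $dd^c\La^kv_n$ have bounded mass. So along a subsequence, $g_n$ converges modulo constants to a psh function $g$, and $S=dd^cg$ is invariant. By~\eqref{e:stay}, $S\ne0$. Moreover $h_n\to h:=(\La g)\circ F-g$ in $L^1_{\rm loc}(\om\w T)$.

Let $\Theta:\mathbf R\to\mathbf R$ be smooth with bounded derivative. By the Cauchy--Schwarz inequality, $d(\Theta(h_n)T)\to0$. Thus \emph{$\Theta(h)T$ is closed}. In particular $dd^ch\w T=0$, which says that $S\w T$ is balanced. By Step~1 and Lemma~\ref{l:compact}, there is a constant $c$ such that
\[
h\longrightarrow\|S\|\,b_i+c\quad\text{at infinity in }D_i .
\]

\emph{Step 4: the Hodge index theorem.}
Choose $0\le\Theta\le1$, equal to $1$ near the largest of these limits and to $0$ near the others. Then $T_1=\Theta(h)T$ and $T_2=T-T_1$ are positive and closed. Both are nonzero, since all $m_i>0$. They have locally bounded potentials in $\C^2$, and $T_1\w T_2\le T\w T=0$.

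Their trivial extensions to $X'$ charge no curve, so their classes are nef. The supports of these extensions meet $X'_\infty$ inside disjoint unions of the curves $\Gamma_i$, and no prime of $X'$ meets both supports. Hence $\{T_1\}\cdot\{T_2\}=0$. By the Hodge index theorem the two classes are proportional. Each prime is orthogonal to one of them, hence to both. As the primes span $H^2(X')$, both classes vanish. This contradiction proves~(3).

\subsection{Proof of Lemma~\ref{l:approx}}\label{s:approx}
Write $S=dd^cg$; note that $\|S\|=1$. Choose a ball $B$ with $\mu(B)>1-\eta/8$, and $M$ such that $\mu\{S_nu>Mn\}\le\eta/8$ for all $n$. There is $A>0$ with the following property, for large $n$. If $z\in B$ and $S_nu(z)\le2Mn$, then the first three derivatives of $F^j$, $j\le n$, are at most $e^{An/10}$ on $B(z,e^{-An/2})$. This follows by induction from $\log\|DF\|\le C(1+u)$ and the analogous bounds on higher derivatives.

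Set $r=e^{-An}$, and let $g_r$ be the convolution of $g$ with a radial kernel of radius $r$. Fix a small $\eta'>0$. By Lemma~\ref{l:curves}, and since $\mu$ has no atoms, there is a test function $0\le\xi\le1$ on $B$, with $\int\xi\,d\mu>1-\eta/4$, on whose support the Lelong numbers of $g$ are less than $\eta'$. For large $n$ we then have $g_r\ge-2\eta'An$ on $\supp\xi$.

Put $t=3\eta'An$ and $R=2t/(1-a)$. By Lemma~\ref{l:mass}, $g_r\le W+C+Cre^{Cu}$. So if $\eta'$ is small, then $t\le\eta n$ and $g_r\le V+C$ on $\Om\cap\{V\le R+1\}$. In the interior of $\Om$, define
\[
v=\max(ag_r,\,V-t)\ \text{ where }V\le R,\qquad v=V-t\ \text{ where }V\ge R .
\]
The two formulas agree near $\{V=R\}$. Thus $v$ is psh, $|v-V|\le t$, and $v=ag_r$ near $\supp\xi$. If $a$ is small, then $ag_r\le au+C\le V/2+C'$ on $\Om$, and we may instead use the first formula on all of $\C^2$.

Let $0\le\sigma\le1$ be smooth, equal to $1$ on $[0,M]$ and to $0$ on $[2M,\infty)$. For $k<n$ set
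\[
\Psi=\xi\cdot(\xi\circ F^n)\cdot\sigma(S_nu/n)\cdot(\f\circ F^k).
\]
Then $\int\Psi\,d\mu\ge\int\f\,d\mu-5\eta/8$ and $\int\f\circ F^k\,d\rho_v\ge a\int\Psi\,dd^cg_r\w T$. The current $dd^cg_r$ is an average of translates of $S$. So it suffices to show that, uniformly over $k<n$ and translations $\tau$ of length at most $r$,
\begin{equation}\label{e:transl}
\int\tau^*(G\,dd^c\Psi)\w S-\int G\,dd^c\Psi\w S\longrightarrow0 .
\end{equation}
We have $\|\Psi\|_{C^3}=O(e^{An/2})$, so replacing $\tau^*dd^c\Psi$ by $dd^c\Psi$ costs $o(1)$. For $z\in\supp\Psi$, the points $F^n(\tau z)$ and $F^nz\in B$ are at distance $o(1)$. As $G=\la^{-n}G\circ F^n$ is continuous, $|G\circ\tau-G|=o(\la^{-n})$ on $\supp\Psi$.

It remains to see that $dd^c\Psi\w S$ has mass $O(\la^n)$. By the Cauchy--Schwarz inequality,
\[
\pm dd^c\Psi\le C\Bigl(\om+F^{k*}\om+F^{n*}\om+\frac1n\sum_{j<n}F^{j*}\bigl(\om+\mathbf 1_{u\le2Mn}\,du\w d^cu\bigr)\Bigr).
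\]
Now use $F^j_*S=\la^jS$, together with $\int_{u\le s}du\w d^cu\w S=\int(s-u)^+\om\w S\le s$. This proves~\eqref{e:transl}, and completes the proof of Theorem~B.\qed

\section{Examples}\label{s:ex}

\subsection{Proof of Theorem~C}
Since $a\ne0$, the map $F$ is proper of topological degree $d$. Let $r_1,\dots,r_d\in\C^*$ be the roots of $Q_d(1,\cdot)$. The indeterminacy points of $F$ in $\P^2$ are $p_j=[1:r_j:0]$. The rest of the line at infinity is contracted to the superattracting fixed point $[0:1:0]$. Hence $\la_1=d$.

The preimages of $(X,Y)$ are the points $(x,X)$ with $Q(x,X)=Y$. If $(X,Y)$ tends to one of the $p_j$, then the $d$ ratios $X/x$ tend to $r_1,\dots,r_d$.

Suppose $F$ were conjugate to a skew product. Then $R\circ F=f\circ R$ for a coordinate polynomial $R$ and a polynomial $f$ in one variable. The leading form of $R$ is the $k$-th power of a linear form. If this linear form does not vanish at $p_j$, then $R(Fz)/R(z)\to r_j^k$ as $z$ and $Fz$ tend to $p_j$. So $f$ is affine with multiplier $r_j^k$. There is at least one such $j$, so $\deg(R\circ F)=\deg R$. This forces the linear form to be a multiple of $x$. Then all the $r_j^k$ are equal, contrary to assumption. Thus $F$ is resonant.

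The center of $\nu_*$ on $\P^2$ is $[0:1:0]$, so the leading form of $P$ is a multiple of $x^m$, where $m=\deg P$. The set $K$ accumulates only at the points $p_j$, near which $P\circ F/P\to r_j^m$ along $K$. Hence $F$ is linear, but not isometric, at infinity, and
\[
\kappa=\prod_jr_j^m=(\pm a/b)^m .
\]
Theorem~C now follows from Theorem~B.\qed

\subsection{A nonlinear map}
\begin{exam}
The map $F(x,y)=(y,\ x^3+x^2y^2+y^3)$ is proper, with $\la_2=3$ and $\deg F^n=4\cdot3^{n-1}$. A far point with $|Y|\le|X|^{5/2}$ has a preimage $(x,X)$ in the same region with $x\sim-X^2$. So for each $n$ there are points $z\to\infty$ with $u(z)\ge c\,2^nu(F^nz)$, where $c>0$ is independent of $n$.

On the other hand, proper skew products with $\la_1=\la_2$ satisfy $u\le C\,u\circ F^n+C_n$ with $C$ independent of $n$. So do resonant maps that are linear at infinity. Hence $F$ is resonant and not linear at infinity. By Theorem~A it has an invariant probability measure of entropy $\log3$.
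\end{exam}

\begin{thebibliography}{DDG}
\bibitem[AV]{AV} A.~Avila, M.~Viana. \emph{Extremal Lyapunov exponents: an invariance principle and applications}. Invent. Math. 181 (2010).
\bibitem[BBE]{BBE} M.~Babillot, P.~Bougerol, L.~Elie. \emph{The random difference equation $X_n=A_nX_{n-1}+B_n$ in the critical case}. Ann. Probab. 25 (1997).
\bibitem[BeD]{BeD} E.~Bedford, J.~Diller. \emph{Energy and invariant measures for birational surface maps}. Duke Math. J. 128 (2005).
\bibitem[BLS]{BLS} E.~Bedford, M.~Lyubich, J.~Smillie. \emph{Polynomial diffeomorphisms of $\C^2$, IV}. Invent. Math. 112 (1993).
\bibitem[BrD]{BrD} J.-Y.~Briend, J.~Duval. \emph{Exposants de Liapounoff et distribution des points p\'eriodiques d'un endomorphisme de $\C\P^k$}. Acta Math. 182 (1999).
\bibitem[Dem]{Dem} J.-P.~Demailly. \emph{Complex analytic and differential geometry}. Online book.
\bibitem[DT]{DT} H.~de Th\'elin. \emph{Sur les exposants de Lyapounov des applications m\'eromorphes}. Invent. Math. 172 (2008).
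\bibitem[DTV]{DTV} H.~de Th\'elin, G.~Vigny. \emph{Entropy of meromorphic maps and dynamics of birational maps}. M\'em. Soc. Math. Fr. 122 (2010).
\bibitem[DDG]{DDG} J.~Diller, R.~Dujardin, V.~Guedj. \emph{Dynamics of meromorphic maps with small topological degree}. II, Comment. Math. Helv. 86 (2011); III, Ann. Sci. \'Ec. Norm. Sup\'er. 43 (2010).
\bibitem[DLR]{DLR} J.~Diller, H.~Liu, R.~Roeder. \emph{Typical dynamics of plane rational maps with equal degrees}. J. Mod. Dyn. 10 (2016).
\bibitem[DS1]{DS1} T.-C.~Dinh, N.~Sibony. \emph{Dynamique des applications d'allure polynomiale}. J. Math. Pures Appl. 82 (2003).
\bibitem[DS2]{DS2} T.-C.~Dinh, N.~Sibony. \emph{Dynamique des applications polynomiales semi-r\'eguli\`eres}. Ark. Mat. 42 (2004).
\bibitem[DS3]{DS3} T.-C.~Dinh, N.~Sibony. \emph{Une borne sup\'erieure pour l'entropie topologique d'une application rationnelle}. Ann. of Math. 161 (2005).
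\bibitem[FJ1]{FJ1} C.~Favre, M.~Jonsson. \emph{Eigenvaluations}. Ann. Sci. \'Ec. Norm. Sup\'er. 40 (2007).
\bibitem[FJ2]{FJ2} C.~Favre, M.~Jonsson. \emph{Dynamical compactifications of $\C^2$}. Ann. of Math. 173 (2011). Numbering as in arXiv:0711.2770.
\bibitem[Gr]{Gr} M.~Gromov. \emph{On the entropy of holomorphic maps}. Enseign. Math. 49 (2003).
\bibitem[G1]{G1} V.~Guedj. \emph{Dynamics of quadratic polynomial mappings of $\C^2$}. Michigan Math. J. 52 (2004).
\bibitem[G2]{G2} V.~Guedj. \emph{Ergodic properties of rational mappings with large topological degree}. Ann. of Math. 161 (2005).
\bibitem[G3]{G3} V.~Guedj. \emph{Entropie topologique des applications m\'eromorphes}. Ergodic Theory Dynam. Systems 25 (2005).
\bibitem[Ka]{Ka} A.~Katok. \emph{Lyapunov exponents, entropy and periodic orbits for diffeomorphisms}. Publ. Math. IH\'ES 51 (1980).
\bibitem[LZ]{LZ} M.~Luo, Q.~Zhou. \emph{Measures of maximal entropy for meromorphic maps on compact K\"ahler manifolds}. arXiv:2610.28617.
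\bibitem[Y]{Y} Y.~Yomdin. \emph{Volume growth and entropy}. Israel J. Math. 57 (1987).
\end{thebibliography}

\end{document}
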